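# A short proof of uniqueness for the discrete Calderón problem on hypercubic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Jin proved that the Dirichlet-to-Neumann matrix of a hypercubic resistor network determines its conductivities. We give a self-contained proof of about one page, valid in every dimension $d\ge2$. If two conductivities differ, we take a highest edge on which they differ. We then construct two harmonic functions for which Green's identity reduces to a single nonzero term, the term of that edge.

## 1. Introduction

### The theorem

Let $d\ge 2$, $n\ge1$ and $D=\{1,\dots,n\}^d$. Let $\partial D$ be the set of points of $\mathbb Z^d$ at $\ell^1$-distance $1$ from $D$, and put $V=D\cup\partial D$. The edge set $E$ consists of the unordered pairs $xy$ of lattice points at distance $1$ with at least one end in $D$.

A *conductivity* is a function $\gamma:E\to(0,\infty)$. For $u:V\to\mathbb R$ and $x\in V$, put
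$$
\Delta_\gamma u(x)=\sum_{y:\ xy\in E}\gamma_{xy}\,\bigl(u(y)-u(x)\bigr).
$$
We call $u$ *$\gamma$-harmonic* if $\Delta_\gamma u=0$ on $D$. Every $\varphi:\partial D\to\mathbb R$ has a unique $\gamma$-harmonic extension $u$; the reason is recalled in Section 2. The *Dirichlet-to-Neumann matrix* is defined by $\Lambda_\gamma\varphi=(\Delta_\gamma u)|_{\partial D}$.

**Theorem.** *If $\gamma$ and $\gamma'$ are conductivities with $\Lambda_\gamma=\Lambda_{\gamma'}$, then $\gamma=\gamma'$.*

### Previous results

Curtis and Morrow [5, 6] proved the case $d=2$. Three-dimensional lattices were treated in the reports of Lamont [10] and Munro [11], and by Araúz, Carmona, Encinas and Mitjana [2].

For all $d\ge3$, the statement is Theorem 1.1 of Deng and Jin [7]. Their proof is an induction over the slices $x_1+\dots+x_d=t$. It uses:

- a factorization of blocks of $\Lambda_\gamma$;
- a dual description of spaces of localized solutions;
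- unique continuation on corner subgraphs, with and without a deleted vertex;
- a three-case analysis of a linear system for each slice.

Jekel [9] developed a general theory of layer stripping over arbitrary fields. His condition, "recoverability by scaffolds", holds for critical circular planar graphs and passes to box products and subgraphs. This offers another route to higher-dimensional grids. It recovers an edge from a mixed boundary value problem, deletes or contracts that edge, updates the data, and repeats on the smaller graph.

Boyer, Garzella and Guevara Vasquez [3] followed the continuum strategy of Calderón [4] and Sylvester and Uhlmann [12]. They observed that $\gamma\ne\gamma'$ can be distinguished if the products of gradients of $\gamma$-harmonic and $\gamma'$-harmonic functions span all functions on $E$. They proved that if this spanning condition holds for one pair $(\gamma,\gamma')$, then it holds for almost every pair.

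### What is new

The contribution is the proof. Its new step is Lemma 3: for *every* pair $(\gamma,\gamma')$, certain explicit products of gradients form a *triangular* basis of $\mathbb R^E$. The theorem follows at once.

The proof needs no unique continuation, no auxiliary graphs, no layer stripping and no analysis of submatrices of $\Lambda_\gamma$. Boundary edges, interior edges and all edge directions are covered by one argument.

The other two ingredients are classical. Lemma 1 is the discrete form of Alessandrini's identity [1] and appears in [3]. Lemma 2 uses the harmonic continuation of Curtis and Morrow [5, 6], whose planar solutions vanish on one side of a diagonal. Diagonal slicing in higher dimensions is used in [7, 8]. We prove both lemmas in full, and no cited result is used.

Section 2 is the entire proof. Section 3 records some by-products.

## 2. The proof

Orient the edges arbitrarily, and let $\nabla u(e)$ be the increment of $u$ along $e$. Write
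$$
Q_\gamma(u,w)=\sum_{e\in E}\gamma_e\,\nabla u(e)\,\nabla w(e),\qquad
\langle u,w\rangle=\sum_{x\in\partial D}u(x)w(x),
$$
and abbreviate $\Lambda_\gamma(u|_{\partial D})$ to $\Lambda_\gamma u$. The coefficient of $w(x)$ in $Q_\gamma(u,w)$ is $-\Delta_\gamma u(x)$. This gives Green's formula:
$$
Q_\gamma(u,w)=-\langle \Delta_\gamma u,w\rangle\qquad\text{for $\gamma$-harmonic $u$ and arbitrary $w$.}\tag{1}
$$
In particular, a $\gamma$-harmonic $u$ that vanishes on $\partial D$ has $Q_\gamma(u,u)=0$, so $u=0$. The Dirichlet problem is a square linear system, so it is uniquely solvable.

**Lemma 1.** *If $u$ is $\gamma$-harmonic and $v$ is $\gamma'$-harmonic, then*
$$
\sum_{e\in E}(\gamma_e-\gamma'_e)\,\nabla u(e)\,\nabla v(e)=\bigl\langle(\Lambda_{\gamma'}-\Lambda_\gamma)u,\,v\bigr\rangle. \tag{2}
$$

*Proof.* Let $\tilde u$ be the $\gamma'$-harmonic function equal to $u$ on $\partial D$. Applying (1) to $u$, to $v$ and to $\tilde u$ in turn gives
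$$
Q_\gamma(u,v)=-\langle\Lambda_\gamma u,v\rangle,\qquad
Q_{\gamma'}(u,v)=Q_{\gamma'}(\tilde u,v)=-\langle\Lambda_{\gamma'}u,v\rangle .
$$
Subtract. ∎

Regard $k=(1,0,\dots,0)$ as pointing up. The *height* of a point is its first coordinate, and the height of an edge is the height of its midpoint. A *horizontal step* is a unit vector $a\in\mathbb Z^d$ other than $\pm k$. Horizontal steps exist because $d\ge2$.

**Lemma 2.** *Let $p\in V$ and let $a$ be a horizontal step. Put*
$$
f(x)=(k+a)\cdot(x-p),\qquad L=p+\mathbb Z\,(k-a),
$$
*so that $f=0$ on $L$. For every conductivity $\gamma$ there is a $\gamma$-harmonic $u$ such that, for all $x\in V$ with $f(x)\le0$,*
$$
u(x)\ne0\iff x\in L. \tag{3}
$$

*Proof.* Define $u$ on $V$ in order of increasing height. Given $x\in V$, let $y=x-k$.

- If $y\notin D$, set $u(x)=1$ if $x\in L$, and $u(x)=0$ otherwise.
- If $y\in D$, then $u$ is already defined at $y$ and at all its neighbours except $x$. Since $\gamma_{yx}\ne0$, exactly one value of $u(x)$ makes $\Delta_\gamma u(y)=0$. Take that value.

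Every $y\in D$ occurs in the second case, so $u$ is $\gamma$-harmonic.

We prove (3) by induction on height. In the first case it holds by definition. In the second case, suppose $f(x)\le 0$ and let $x'=y+a$. We have $f(y)=f(x)-1<0$, and the only unit steps that increase $f$ are $k$ and $a$. So $f<0$ at $y$ and at all its neighbours other than $x$ and $x'$. These points are lower than $x$ and lie off $L$, so $u$ vanishes at them by induction. The equation at $y$ therefore reads
$$
\gamma_{yx}\,u(x)+\gamma_{yx'}\,u(x')=0. \tag{4}
$$
The point $x'=x-(k-a)$ is lower than $x$, and $f(x')=f(x)$. Hence
$$
u(x)\ne0\iff u(x')\ne0\iff x'\in L\iff x\in L. \qquad ∎
$$

We now cross two such solutions at a given edge.

**Lemma 3.** *Let $\gamma,\gamma'$ be conductivities and let $e\in E$. There are a $\gamma$-harmonic $u_+$ and a $\gamma'$-harmonic $u_-$ such that the product $\nabla u_+\nabla u_-$ is nonzero on $e$ and vanishes on every other edge that is not higher than $e$.*

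*Proof.* Let $m$ be the midpoint of $e$. Choose a horizontal step $a$ such that $e$ is parallel to $k$ or to $a$. Put
$$
P=m+\mathbb Rk+\mathbb Ra,\qquad g_\pm(x)=(k\pm a)\cdot(x-m).
$$
The plane $P$ contains $e$, and each of $g_+$ and $g_-$ takes the values $\frac12$ and $-\frac12$ at the two ends of $e$. Let $p_\pm$ be the end at which $g_\pm=\frac12$.

Apply Lemma 2 to $(p_+,a,\gamma)$ and to $(p_-,-a,\gamma')$, so that $f=g_\pm-\frac12$. We obtain $u_+$ and $u_-$ with $u_\pm(p_\pm)\ne0$ and
$$
u_\pm(x)\ne0\ \Longrightarrow\ g_\pm(x)\ge\tfrac12,\ \text{ with equality only if }x\in P. \tag{5}
$$
So each of $u_\pm$ is nonzero at exactly one end of $e$, and $\nabla u_+(e)\nabla u_-(e)\ne0$.

Now let $e'$ be an edge, not higher than $e$, with $\nabla u_+(e')\nabla u_-(e')\ne0$. Let $m'$ be its midpoint. Each $u_\pm$ is nonzero at some end $x_\pm$ of $e'$. Since $g_\pm$ changes by at most $1$ along an edge, (5) gives
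$$
g_\pm(m')\ \ge\ g_\pm(x_\pm)-\tfrac12\ \ge\ 0 .
$$
On the other hand, $g_+(m')+g_-(m')=2(m'_1-m_1)\le0$. Hence $g_\pm(m')=0$ and $g_\pm(x_\pm)=\frac12$.

By (5), $x_+\in P$. Since $g_+$ is not constant along $e'$, this edge is parallel to $k$ or to $a$, and so $m'\in P$. The only common zero of $g_+$ and $g_-$ in $P$ is $m$. Thus $m'=m$, that is, $e'=e$. ∎

**Proof of the Theorem.** Suppose $\gamma\ne\gamma'$, and let $e$ be a highest edge with $\gamma_e\ne\gamma'_e$. Insert the functions of Lemma 3 into (2). On edges higher than $e$, the factor $\gamma-\gamma'$ vanishes. On all remaining edges except $e$, the factor $\nabla u_+\nabla u_-$ vanishes. Therefore
$$
\bigl\langle(\Lambda_{\gamma'}-\Lambda_\gamma)u_+,\,u_-\bigr\rangle=(\gamma_e-\gamma'_e)\,\nabla u_+(e)\,\nabla u_-(e). \tag{6}
$$
The right side is nonzero, so $\Lambda_\gamma\ne\Lambda_{\gamma'}$. ∎

## 3. By-products

Nothing in this section is needed for the Theorem.

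### Other domains

Section 2 never uses the shape of $D$. The Theorem and its proof hold word for word for every finite set $D\subset\mathbb Z^d$. From here on, $D$ is again the cube.

### Partial data

Deng and Jin remark that their analysis does not extend directly to partial data. Here a whole face can be discarded. Let $B=\{x\in\partial D:x_1=0\}$ and $\Gamma=\partial D\setminus B$.

**Corollary 4.** *The $\Gamma\times\Gamma$ submatrix of $\Lambda_\gamma$ determines $\gamma$ on all of $E$.*

*Proof.* In Lemma 2, replace $L$ by $L^*=L\cap\{x_1\ge1\}$. The proof is unchanged, because the points $x$ and $x'$ in (4) both have height at least $1$. The resulting function vanishes on $B$.

In Lemma 3, each $p_\pm$ is either the upper end of a vertical edge or an end of a horizontal edge. So it has height at least $1$, and $u_\pm(p_\pm)\neq0$ still holds. Thus Lemma 3 holds with $u_\pm=0$ on $B$, and (6) involves only the $\Gamma\times\Gamma$ submatrices. ∎

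### An explicit stability bound

Section 5 of [7] raises the question of stability with explicit dependence on $n$ and $d$. Triangularity gives such a bound, which we do not claim is sharp.

**Corollary 5.** *Suppose $1\le\gamma,\gamma'\le\kappa$. Let $\varepsilon$ be the sum of the absolute values of the $\Gamma\times\Gamma$ entries of $\Lambda_\gamma-\Lambda_{\gamma'}$. Then*
$$
\max_{e\in E}|\gamma_e-\gamma'_e|\le C^{2n+1}\varepsilon,\qquad C=5\,|E|\,(4d\kappa^2)^{2n}.
$$

*Proof.* Use the functions $u_\pm$ from Corollary 4. They are bounded in absolute value by $1$ at heights $0$ and $1$. Each of the next $n$ levels multiplies this bound by at most $4d\kappa$, so $|u_\pm|\le(4d\kappa)^n$. Following (4) along $L^*$ gives $|\nabla u_\pm(e)|=|u_\pm(p_\pm)|\ge\kappa^{-n}$.

Put $\delta=\gamma-\gamma'$. By (2) and Lemma 3,
$$
|\delta_e|\le(4d\kappa^2)^{2n}\Bigl(\varepsilon+4\sum_{e'\text{ higher than }e}|\delta_{e'}|\Bigr).
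$$
By induction, $|\delta_e|\le C^i\varepsilon$ for the edges at the $i$-th height from the top. There are $2n+1$ edge heights. ∎

### Reconstruction

Like the proof in [7], this one yields a reconstruction procedure. Suppose $\gamma$ is already known on all edges higher than $e$. Let $\gamma'$ equal $\gamma$ on those edges and $1$ elsewhere. Then (6) holds, and $\Lambda_{\gamma'}$ and $u_-$ can be computed. So (6) gives $\gamma_e$ once we know $u_+|_{\partial D}$ and $u_+(p_+)$.

Use the construction with $L^*$. Its starting values $1$ may be replaced by any nonzero numbers. If $L^*$ contains a point $x\in D$ of height $1$, give it the value $1/\gamma_{x,x-k}$. Then the values of $u_+$ on $\partial D$ off the top face, and the values of $\Lambda_\gamma u_+$ on $B$, are known zeros and ones. These data fix $u_+$ at heights $0$ and $1$ and on the side faces, hence everywhere by the recursion. So $u_+|_{\partial D}$ is the unique solution of a linear system read off from $\Lambda_\gamma$.

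Now $\Delta_\gamma u_+$ is known on all of $V$. Working down from the top face, solve the equation at $x+k$ for $u_+(x)$, for each $x\in D$ at least as high as $e$. This uses only edges higher than $e$. Since $p_+$ is at least as high as $e$, we obtain $u_+(p_+)$, and hence $\gamma_e$.
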